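\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1.}\ }
\newcommand{\stat}[2]{\bigskip\noindent #1. {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\noindent
{\Large $q$-Deformed Orthogonal Algebras and Recursions}
\medskip

\noindent
{\Large for Coloured Kauffman Polynomials}

\vspace{9mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract}. The Kauffman polynomial of any link, coloured by partitions with a bounded number of diagonal boxes, is shown to be a $q$-holonomic function of the colours. In particular, every knot has an $a$-deformed quantum $A$-polynomial of orthogonal type. Crossings are written as functions of the generators of the Gavrilik--Klimyk algebra and evaluated by Gel'fand--Tsetlin formulas. The bound on the highest weights is then replaced by a free parameter.

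\vspace{2mm}
\noindent
{\bf AMS subject classifications (2020)}. 57K14, 57K16, 17B37, 39A13.

\vspace{6mm}

\sect{1}
Garoufalidis and L\^e proved in [1] that the coloured Jones polynomials of a knot obey a linear recursion in the colour. They obtained the same for each simple Lie algebra other than $G_2$, with a recursion which depends on the algebra. String theory suggests [2, 3] that for ${\rm sl}_N$ one recursion, containing $q^N$ as a parameter, serves all $N$. Garoufalidis, Lauda and L\^e [4] confirmed this: the HOMFLYPT polynomial is $q$-holonomic on partitions with a fixed number of rows, or of columns. Nawata, Ramadevi and Zodinmawia [5] carried the prediction over to the Kauffman polynomial and studied it for the simplest knots. To our knowledge it has remained open for a general knot, even when the colour is a single row. The proof in [4] uses a Howe duality between two Drinfeld--Jimbo algebras. In its direct orthogonal counterpart [6], the algebra which should colour the link is only a coideal subalgebra, so that there is no braiding.

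We prove the prediction for all links, and for a larger set of colours than that of [4]: a partition may have long rows and long columns at once. Along the way we show that the ${\rm so}_{2n}$ invariants coloured by spinors and exterior powers are $q$-holonomic in the rank $n$ and the colours jointly.

The method uses an algebra of Gavrilik and Klimyk [7]. They deformed ${\rm so}_m$ through the generators $I_{i+1,i}$, each of which changes one row of a Gel'fand--Tsetlin pattern, and then replaced an entry of the highest weight by a complex parameter. We use these generators, and our treatment of the rank resembles the second step. Wenzl [8] found that their algebra acts on tensor powers of the spinor module and commutes there with the Drinfeld--Jimbo algebra of ${\rm so}_{2n}$. Every crossing is a function of one generator (see also [9]). Hence a link invariant becomes a sum over patterns whose size does not depend on $n$. The rank only bounds and weights the top row, and can afterwards be made a parameter.

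To evaluate the sum we pass to the quantum group of ${\rm gl}_m$, which contains the algebra of [7] by [10]. This passage is used for spinors in [11], and it is similar in spirit to Jaeger's expansion of the uncoloured Kauffman polynomial in HOMFLYPT polynomials [12].

\sect{2}
We take the Kauffman invariant of framed links with the skein relation $g-g^{-1}=(q-q^{-1})(1-e)$, where $g$ is a crossing and $e$ a cup over a cap. A positive curl gives the factor $a$, a circle gives $\delta=1+(a-a^{-1})/(q-q^{-1})$, and the empty link has the value 1. Here $a$ and $q$ are indeterminates.

Let $L$ have $r$ components and let $\lambda^1,\ldots,\lambda^r$ be partitions. Replace the $i$th component by $|\lambda^i|$ parallel strands and insert a minimal idempotent of type $\lambda^i$ of the Birman--Murakami--Wenzl algebra. The result is the coloured Kauffman polynomial $\FF_L(\lambda^1,\ldots,\lambda^r)\in\Q(a,q)$. We need two of its standard properties [13, 14].
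\medskip

(K1) For fixed colours and all large $n$, its value at $a=q^{2n-1}$ is defined and equals the Reshetikhin--Turaev invariant of the Drinfeld--Jimbo algebra $U_q({\rm so}_{2n})$ with the irreducible modules $V_{\lambda^i}$ as colours.

(K2) Transposing all the partitions has the same effect as the substitution $q\mapsto-q^{-1}$.
\medskip

\noindent
By (K1), an identity between such polynomials may be checked for $U_q({\rm so}_{2n})$ with $n$ large. We write $V$ for the vector module, $\Lambda^k$ for its quantum exterior powers, and $H^l=V_{(l)}$. Modules and colours with a negative index are zero.

Let $\mathbb K$ be one of the fields $\Q(q^{1/4})$, $\Q(a,q)$, $\Q(a,q^{1/4})$. On functions $f:\Z^r\to\mathbb K$, let $T_i$ be the shift $k_i\mapsto k_i+1$ and $M_i$ the multiplication by $q^{k_i}$. Apply to $f$ all monomials of degree at most $D$ in $T_i^{\pm1},M_i^{\pm1}$. The function is called $q$-holonomic (briefly, holonomic) if the results span a space of dimension $O(D^r)$. This does not change when the field is extended. The following facts are proved in [15].
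\medskip

(H1) Holonomic functions are closed under addition, multiplication, and composition with integral affine maps $\Z^s\to\Z^r$. They are closed under summation over one variable, provided that the sum is finite for each value of the other variables.

(H2) A function of one variable is holonomic if and only if it satisfies a nontrivial linear recursion with coefficients in ${\mathbb K}[q^k]$.
\medskip

\noindent
Thus periodic functions, $c^t$ and $q^{t(t-1)/2}$ are holonomic. So is the indicator function of a set given by finitely many integral linear equations and inequalities. For fixed $c\in\mathbb K^\times$ and a fixed integer $e\ne0$, the functions
\begin{equation}
(x,y)\longmapsto\prod_{t=x}^{y}(1+cq^{et})^{\pm1} \label{block}
\end{equation}
are holonomic as well, where an undefined value is replaced by zero. Indeed, at most one value of $t$ gives a zero factor. On either side of it the product has the form $h(y)/h(x-1)$, where $h$ and $1/h$ satisfy recursions of the first order.

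From now on we put
\[
v=-q^{-1},\qquad [t]=\frac{v^t-v^{-t}}{v-v^{-1}},\qquad
\qb{d}{s}=\frac{[d]!}{[s]!\,[d-s]!}.
\]
By the above, products of $[t]^{\pm1}$ or of $(v^t+v^{-t})^{\pm1}$ over consecutive $t$ are holonomic in their limits. A function defined only under linear and parity conditions will always be extended by zero.

\sect{3}
The algebra $U'_v({\rm so}_m)$ of [7] has generators $B_1,\ldots,B_{m-1}$. The elements $B_i$ and $B_j$ commute for $|i-j|>1$, and
\begin{equation}
B_i^2B_j-(v+v^{-1})B_iB_jB_i+B_jB_i^2=B_j\qquad{\rm for}\quad|i-j|=1. \label{GK}
\end{equation}
In the notation of [7], $I_{i+1,i}=\sqrt{-1}\,B_i$ and the deformation parameter is $v^2$.

For all Drinfeld--Jimbo algebras we use the coproduct
\[
\Delta E=E\otimes1+K\otimes E,\qquad \Delta F=F\otimes K^{-1}+1\otimes F,
\]
and finite-dimensional modules of type 1. Relations (\ref{GK}) hold in $U_v({\rm gl}_m)$ for
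\begin{equation}
B_i=E_i+v^{-1}F_iK_i,\qquad\Delta B_i=B_i\otimes1+K_i\otimes B_i, \label{emb}
\end{equation}
see [10]. We write $E_i^{(s)}=E_i^s/[s]!$ and $F_i^{(s)}=F_i^s/[s]!$.

Consider first one generator $B$ in the $(d+1)$-dimensional irreducible module of $U_v({\rm sl}_2)$. In the basis $w_s=F^{(s)}w_0$, $0\le s\le d$, it acts by
\begin{equation}
Bw_s=[d-s+1]\,w_{s-1}+v^{d-2s-1}[s+1]\,w_{s+1}. \label{tri}
\end{equation}
Its eigenvectors are due to Koornwinder [16]. We derive them in the form which we need.

\stat{LEMMA 1}{The eigenvalues of {\rm (\ref{tri})} are $[j]$, $j=-d,-d+2,\ldots,d$. Write the spectral projections as $P_jw_s=\sum_{s'}\pi(j,d,s',s)\,w_{s'}$. Then $\pi$ is a holonomic function of its four arguments.}

\pf Put $d_\pm=(d\pm j)/2$ and define numbers $b_s$ by
\[
G(z)=\prod_{t=0}^{d_--1}(1-q^{2t}z)\prod_{t=0}^{d_+-1}(1+q^{2t}z)=\sum_{s=0}^dv^{-s(s-1)/2}\,b_s\,z^s .
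\]
We have $(1-q^{2d_-}z)(1+q^{2d_+}z)G(z)=(1-z^2)G(q^2z)$. The coefficient of $z^{s+1}$ gives
\[
[d-s+1]\,b_{s-1}+v^{d-2s-1}[s+1]\,b_{s+1}=[j]\,b_s .
\]
So $w_s\mapsto b_s$ is a left eigenvector, and we have found $d+1$ distinct eigenvalues.

The operator $B$ is symmetric for the diagonal form $(w_s,w_s)=N_s=v^{-s(d-s)}\qb ds$. Hence $\pi(j,d,s',s)$ is proportional to $b_sb_{s'}/N_{s'}$. To find the factor, use
\[
P_j=\prod_{j'\ne j}\frac{B-[j']}{[j]-[j']} .
\]
Only $B^d$ contributes to the coefficient of $w_d$ in $P_jw_0$, and the coefficient of $w_d$ in $B^dw_0$ is $[d]!$. Since $b_0=N_d=1$ and $[j]-[j-2t]=[t](v^{j-t}+v^{t-j})$, we obtain
\begin{equation}
\pi(j,d,s',s)=\frac{[d]!\;b_s\,b_{s'}}{N_{s'}\,b_d}
\prod_{\substack{-d_-\le t\le d_+\\ t\ne0}}\frac1{[t]\,(v^{j-t}+v^{t-j})}. \label{pi}
\end{equation}

By the $q$-binomial theorem, $b_s$ is a single sum of products of two $q$-binomial coefficients with signs and quadratic powers of $q$. The number $b_d$ is just a sign times such a power. Thus (\ref{pi}) is holonomic in $d_+,d_-,s,s'$. Summing over $d_\pm$ under the conditions $d_++d_-=d$, $d_+-d_-=j$ proves the lemma. \epf

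In any $U_v({\rm gl}_m)$-module, let $P_j(B_i)$ be the spectral projection of $B_i$ for the eigenvalue $[j]$. It is zero if this eigenvalue does not occur.

Now let $S=S^+\oplus S^-$ be the sum of the half-spin modules of $U_q({\rm so}_{2n})$. Its basis consists of the words $\varepsilon\in\{0,1\}^n$, of weight $(\varepsilon_1-\frac12,\ldots,\varepsilon_n-\frac12)$. For $\nu<n$, the $\nu$th raising operator changes $01$ into $10$ in the places $\nu,\nu+1$. The last one changes $00$ into $11$ in the places $n-1,n$. They kill all other words, and the lowering operators are their transposes.

A basis vector of $S^{\otimes m}$ is an $n\times m$ matrix of zeros and ones. Let $U_v({\rm gl}_m)$ act on one row as on the sum of the exterior powers of its vector module, with $E_i$ changing $01$ into $10$ in the places $i,i+1$. Let it act on the $n$ rows by the coproduct. By (\ref{emb}), $B_i$ then acts in the $i$th and $(i+1)$st factors of $S^{\otimes m}$ as
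\begin{equation}
B(\varepsilon\otimes\eta)=\sum_{\nu:\ \varepsilon_\nu\ne\eta_\nu}
v^{\sum_{t<\nu}(\varepsilon_t-\eta_t)}\;\tau_\nu(\varepsilon\otimes\eta), \label{B}
\end{equation}
where $\tau_\nu$ exchanges $\varepsilon_\nu$ and $\eta_\nu$. Up to conventions this is the operator of [8]. The next lemma is essentially known [8, 9]. We give a proof because the dependence of the signs on $n$ and $j$ matters here.

\stat{LEMMA 2}{The operator {\rm (\ref{B})} commutes with $U_q({\rm so}_{2n})$. The image of $P_{n-k}(B)$ is isomorphic to $\Lambda^k$, and the braiding of $S\otimes S$ is}
\begin{equation}
R=\sum_{j}(-1)^{\lfloor j/2\rfloor}\,q^{\,n/4-j^2/2}\,P_j(B). \label{R}
\end{equation}

\pf The operator $B$ preserves weights. A raising or lowering operator involves two adjacent places, and it commutes with the terms of (\ref{B}) which belong to the other places. So it suffices to take $n=2$. Then $S=U\oplus U'$, where $U$ has the basis $u_+=10$, $u_-=01$ and $U'$ has the basis $u'_+=11$, $u'_-=00$. Each of the two copies of $U_q({\rm sl}_2)$ acts trivially on one summand. On $U\otimes U'$ and $U'\otimes U$ the operator $B$ is the flip, which is a module map. It kills $u_+\otimes u_+$ and $u_-\otimes u_-$, and
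\[
B(u_+\otimes u_-)=v\,B(u_-\otimes u_+)=u'_-\otimes u'_++v\,u'_+\otimes u'_- .
\]
As $v=-q^{-1}$, this is an invariant functional times an invariant vector. The same formulas hold with $U$ and $U'$ exchanged. This proves the first assertion.

Let $\sigma$ change the last letter of a word. It implements the diagram automorphism, so $\sigma\otimes\sigma$ commutes with $R$. By (\ref{B}) it also commutes with $B$. The module $S\otimes S$ consists of the two halves of $\Lambda^n$ and of two copies of each $\Lambda^k$, $k<n$. The operator $\sigma\otimes\sigma$ exchanges the two halves. It also exchanges the two copies of $\Lambda^k$, taken inside the summands $S^\pm\otimes S^\pm$, because $\sigma$ exchanges $S^+$ and $S^-$. Under $U_q({\rm so}_{2n})$ and $\sigma\otimes\sigma$ together, $S\otimes S$ is therefore a sum of $2n+1$ inequivalent absolutely irreducible modules.

By Lemma 1, the multiplicity of $[j]$ equals that of the ${\rm sl}_2$-weight $j$, which is $\binom{2n}{n-j}$. So the $2n+1$ eigenspaces of $B$ are these irreducible modules, and their dimensions identify them with the $\Lambda^{n-j}$. Moreover, $R$ is a scalar on each of them. The number $(\lambda,\lambda+2\rho)$ equals $n^2-j^2$ for $\Lambda^{n-j}$ and $n(2n-1)/4$ for $S^\pm$. Hence the square of the scalar is $q^{n/2-j^2}$.

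Its sign is found at $q^{1/4}=1$, where $R$ is the flip. There the numbers $[j]=(-1)^{j-1}j$ remain distinct, so the projections have no poles. Suppose that $\varepsilon$ and $\eta$ differ in the places $\nu_1<\cdots<\nu_d$. On such vectors $B=\tau_{\nu_1}-\tau_{\nu_2}+\tau_{\nu_3}-\cdots$, and the flip is $\tau_{\nu_1}\cdots\tau_{\nu_d}$. On a joint eigenvector for which $e$ of the $d$ signed terms equal $-1$, the operator $B$ equals $d-2e$ and the flip equals
\[
(-1)^{\lfloor d/2\rfloor+e}=(-1)^{\lfloor(d-2e)/2\rfloor}.
\]
For $d-2e=(-1)^{j-1}j$ this is $(-1)^{\lfloor j/2\rfloor}$. \epf

Thus both the crossings and the projections onto the colours $\Lambda^k$ are functions of single generators of $U'_v({\rm so}_m)$.

\sect{4}
The irreducible $U_v({\rm gl}_m)$-module $W_\mu$ has a basis of patterns $\xi=(\mu_{ib})$, $1\le b\le i\le m$. Their top row is $\mu$, and $\mu_{i+1,b}\ge\mu_{ib}\ge\mu_{i+1,b+1}$. Put $x_{ib}=\mu_{ib}-b$. The Gel'fand--Tsetlin formulas [17] read
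\begin{equation}
E_i\xi=-\sum_{b=1}^i\frac{\prod_{c=1}^{i+1}[x_{ib}-x_{i+1,c}]}{\prod_{c\ne b}[x_{ib}-x_{ic}]}\,\xi^{+}_{ib},\qquad
F_i\xi=\sum_{b=1}^i\frac{\prod_{c=1}^{i-1}[x_{ib}-x_{i-1,c}]}{\prod_{c\ne b}[x_{ib}-x_{ic}]}\,\xi^{-}_{ib}. \label{GT}
\end{equation}
Here $\xi^\pm_{ib}$ has $\mu_{ib}\pm1$ in place of $\mu_{ib}$, and is zero if it is not a pattern. Also $K_i\xi=v^h\xi$, where $h$ is an integral linear function of $\xi$.

Fix $m$. Let $X(u)$, $u\in\Z^p$, be a family of operators given in every $W_\mu$. We call it holonomic if the matrix element $\langle\xi'|X(u)|\xi\rangle$ is holonomic in $u$ and in all entries of the two patterns, {\it including the top row}. By (H1), a product of holonomic families is holonomic.

\stat{LEMMA 3}{For each $i$, the family $P_j(B_i)$, $j\in\Z$, is holonomic.}

\pf We first treat the divided powers. Let $\xi,\xi'$ differ only in row $i$, and denote their shifted entries in this row by $x_b$ and $y_b$. If $y_b\ge x_b$ for all $b$ and $\sum(y_b-x_b)=s$, then
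\begin{equation}
\langle\xi'|E_i^{(s)}|\xi\rangle=(-1)^s\prod_{b<c}\frac{[y_b-y_c]}{[x_b-x_c]}\;
\prod_{b=1}^i\prod_{t=x_b}^{y_b-1}\frac{\prod_{c=1}^{i+1}[t-x_{i+1,c}]}{\prod_{c=1}^i[t+1-x_c]}. \label{Es}
\end{equation}
If $y_b\le x_b$ for all $b$ and $\sum(x_b-y_b)=s$, then
\begin{equation}
\langle\xi'|F_i^{(s)}|\xi\rangle=(-1)^{(i-1)s}\prod_{b<c}\frac{[y_b-y_c]}{[x_b-x_c]}\;
\prod_{b=1}^i\prod_{t=y_b+1}^{x_b}\frac{\prod_{c=1}^{i-1}[t-x_{i-1,c}]}{\prod_{c=1}^i[x_c+1-t]}. \label{Fs}
\end{equation}
All other matrix elements vanish. For $v=1$ such formulas go back to [18].

To prove them, note that the entries of row $i$ range independently over intervals, and that these intervals are disjoint after the shift. Hence every array between $\xi$ and $\xi'$ is a pattern, and no denominator vanishes. Both formulas hold for $s=0$. Substitute them and (\ref{GT}) into $E_iE_i^{(s-1)}=[s]E_i^{(s)}$ and $F_iF_i^{(s-1)}=[s]F_i^{(s)}$. In both cases the inductive step reduces to
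\[
\sum_{b=1}^i\frac{\prod_{c=1}^i[y_b-x_c]}{\prod_{c\ne b}[y_b-y_c]}=\Big[\sum_{c=1}^i(y_c-x_c)\Big].
\]
This identity says that the residues of the form
\[
\frac{dz}{z}\prod_{c=1}^i\frac{v^{-x_c}z-v^{x_c}}{v^{-y_c}z-v^{y_c}}
\]
add up to zero. Each of (\ref{Es}) and (\ref{Fs}) contains a fixed number of products over consecutive integers. So $E_i^{(s)}$ and $F_i^{(s)}$ are holonomic families.

Next we use the extremal projector [19]. On vectors of weight $d\ge0$ for the $i$th copy of $U_v({\rm sl}_2)$, put
\[
\Pi_d=\sum_{t\ge0}(-1)^t\qb{d+1+t}{t}^{-1}F_i^{(t)}E_i^{(t)}.
\]
This operator fixes highest vectors. It kills $F_i^{(p)}w$ if $p\ge1$ and $w$ is a highest vector of weight $d+2p$. Indeed, $F_i^{(t)}E_i^{(t)}$ multiplies this vector by $\qb pt\qb{d+p+t}t$, and
\[
\sum_t(-1)^t\qb pt\,[d+t+2]\cdots[d+t+p]=0
\]
by the $q$-binomial theorem.

A vector $\xi$ of weight $h$ is a sum $\sum_sF_i^{(s)}w^s$, where $w^s$ is a highest vector of weight $d=h+2s\ge s$. By what we have just shown, $w^s=\qb ds^{-1}\Pi_dE_i^{(s)}\xi$. Lemma 1 now gives
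\begin{equation}
P_j(B_i)\,\xi=\sum_{s,s'}\pi(j,d,s',s)\,\qb ds^{-1}F_i^{(s')}\,\Pi_d\,E_i^{(s)}\xi, \label{P}
\end{equation}
where $d=h+2s$ and $0\le s,s'\le d$. For a given pattern $\xi$ all sums are finite, and all factors are holonomic. The lemma follows from (H1). \epf

\stat{PROPOSITION}{Colour some components of a framed link $L$ by $S$, and the others by $\Lambda^{k_1},\ldots,\Lambda^{k_r}$. The resulting invariant $J_L(n,k)$ of $U_q({\rm so}_{2n})$, $n\ge3$, is holonomic in $(n,k_1,\ldots,k_r)$.}

\pf Write $L$ as a closed braid, using stabilizations to obtain the given framing. Replace each strand coloured by some $\Lambda^{k}$ by two parallel strands coloured by $S$, and insert $P_{n-k}(B)$ on this pair. We get a braid on $m$ strands, with $m$ independent of $n$ and of the colours. By Lemma 2 and the naturality of the braiding,
\[
J_L(n,k)={\rm Tr}_{S^{\otimes m}}\big(K_{2\rho}\,X(n,k)\big).
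\]
Here $X(n,k)$ is a fixed word in the projections $P_{n-k_c}(B_i)$ and the operators
\[
\sum_j(-1)^{\lfloor j/2\rfloor}q^{\pm(n/4-j^2/2)}P_j(B_i).
\]
It is defined in every $W_\mu$, and by Lemma 3 it is a holonomic family.

Consider the span of the matrices with given row sums $\kappa_1,\ldots,\kappa_n$. It is a $U_v({\rm gl}_m)$-submodule of $S^{\otimes m}$, whose character is the product $e_{\kappa_1}\cdots e_{\kappa_n}$ of elementary symmetric functions. The element $K_{2\rho}$ acts on it as the scalar $q^{-mn(n-1)/2}\prod_\nu q^{2(n-\nu)\kappa_\nu}$. The dual Cauchy and Jacobi--Trudi identities therefore give
\begin{equation}
J_L(n,k)=q^{-mn(n-1)/2}\sum_{\xi}\det\big(\omega(n,\mu_{mb}-b+c)\big)_{b,c=1}^m\;\langle\xi|X(n,k)|\xi\rangle. \label{J}
\end{equation}
The sum is over all patterns with entries between $0$ and $n$, and
\[
\omega(n,t)=e_t(1,q^2,\ldots,q^{2n-2})=q^{t(t-1)}\prod_{u=1}^t\frac{1-q^{2(n-u+1)}}{1-q^{2u}}\qquad(t\ge0),
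\]
with $\omega(n,t)=0$ for $t<0$. The determinant has a fixed size and holonomic entries. The number of summation variables is also fixed. So (\ref{J}) is holonomic by (H1). \epf

\sect{5}
In (\ref{J}), the integer $n$ is the bound on the highest weights. We now replace it by a parameter.

\stat{LEMMA 4}{If every component of $L$ is coloured by a single column, then $\FF_L$ is holonomic over $\Q(a,q)$ in the lengths of the columns. The same holds for single rows.}

\pf Let $f(k)$ be the value of $\FF_L$ on the columns of lengths $k_1,\ldots,k_r$. By (K1), for each $k\in\Z^r$ and all large $n$,
\[
f(k)\big|_{a=q^{2n-1}}=J_L(n,k).
\]
Let $Y_1,\ldots,Y_p$ be monomials of degree at most $D$ in $T_i^{\pm1},M_i^{\pm1}$ such that the functions $Y_bf$ are linearly independent over $\Q(a,q)$, and hence over $\Q(a,q^{1/4})$. We claim that the $pD$ functions
\[
q^{2nt}\,(Y_bJ_L)(n,k),\qquad 1\le b\le p,\quad 0\le t<D,
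\]
are linearly independent over $\Q(q^{1/4})$.

A relation between them has the form $\sum_b\phi_b(q^{2n})\,Y_bJ_L=0$ with polynomials $\phi_b$. For fixed $k$, the rational function $\sum_b\phi_b(qa)\,(Y_bf)(k)$ of $a$ then vanishes at $a=q^{2n-1}$ for all large $n$. So it is zero for every $k$, and all $\phi_b$ vanish. This proves the claim. By the Proposition $pD=O(D^{r+1})$, and so $p=O(D^r)$.

For rows we apply (K2). The substitution $q\mapsto-q^{-1}$ takes $M_i$ to $(-1)^{k_i}M_i^{-1}$. It therefore increases the dimensions in question by a factor of at most $2^r$. \epf

A long row does not occur in a bounded tensor power of $S$, so formula (\ref{J}) cannot treat rows and columns together. We separate them by a skein argument.

\stat{LEMMA 5}{Let some components of $L$ be coloured by single columns and the others by single rows. Then $\FF_L$ is holonomic in all the lengths jointly.}

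\pf Divide the domain according to which lengths are $0$, which are $1$, and which are at least $2$. Components of length $0$ may be deleted. We may thus assume that there are components of three kinds: those coloured by $V$, columns of variable length at least $2$, and rows of variable length at least $2$. Fix a diagram of $L$. We use induction on the number of crossings at which a column passes over a row. All identities will be checked for large $n$.

For $k,l\ge2$, the module $H^l\otimes\Lambda^k$ is the sum of four irreducible modules [20], with the partitions
\[
(l+1,1^{k-1}),\qquad(l,1^k),\qquad(l,1^{k-2}),\qquad(l-1,1^{k-1}).
\]
Each differs from the hook $\zeta=(l,1^{k-1})$ by one box. Let $c(\square)$ be the content of a box. The twist of $V_\lambda$ is $q^{(\lambda,\lambda+2\rho)}=\prod_{\square\in\lambda}aq^{2c(\square)}$. A meridian coloured by $V$ acts on $V_\lambda$ by the scalar
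\[
z_\lambda=\sum_{i=1}^n\big(q^{2(\lambda_i+n-i)}+q^{-2(\lambda_i+n-i)}\big)
=\delta+(q-q^{-1})\sum_{\square\in\lambda}\big(aq^{2c(\square)}-a^{-1}q^{-2c(\square)}\big).
\]
Put
\[
X_1=aq^{2l},\qquad X_2=aq^{-2k},\qquad X_3=a^{-1}q^{2k-2},\qquad X_4=a^{-1}q^{2-2l}.
\]
On the $b$th summand, the double braiding $C$ of $H^l\otimes\Lambda^k$ equals $a^{-1}X_b$. The operator $Z$, given by a loop of colour $V$ around both strands, equals $z_b=z_\zeta+(q-q^{-1})(X_b-X_b^{-1})$. For $b\ne c$ we have
\begin{equation}
z_b-z_c=(q-q^{-1})\,X_b\,(1-X_cX_b^{-1})(1+X_b^{-1}X_c^{-1})\ne0. \label{zz}
\end{equation}
Hence
\begin{equation}
C^{\pm1}=\sum_{b=1}^4(a^{-1}X_b)^{\pm1}\prod_{c\ne b}\frac{Z-z_c}{z_b-z_c}. \label{C}
\end{equation}

By summing geometric series, $z_\zeta$ is a Laurent polynomial in $q^k,q^l$ over $\Q(a,q)$. By (\ref{block}) and (\ref{zz}), the coefficients of $1,Z,Z^2,Z^3$ in (\ref{C}) are holonomic in $(k,l)$. A crossing equals the opposite crossing times $C^{\pm1}$. So we may change a crossing of a column over a row, at the cost of holonomic coefficients and of at most three new loops of colour $V$. This is the inductive step.

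It remains to treat a diagram in which no column passes over a row. The rows can then be placed above a horizontal plane and the columns below it. The plane meets only components of colour $V$, say in $2e$ points. It cuts the link into tangles
\[
L^+\in{\rm Hom}(V^{\otimes2e},{\bf1}),\qquad L^-\in{\rm Hom}({\bf1},V^{\otimes2e}).
\]
For each pairing of the $2e$ points, choose a tangle $x$ below the plane and a tangle $y$ above it which realize the pairing. For $n>e$ they form bases of the two spaces, since they do so at $q=1$ by classical invariant theory. The two spaces are dual to each other by semisimplicity. So the matrix of uncoloured Kauffman polynomials $\Gamma_{yx}=\FF_{y\circ x}$ is invertible over $\Q(a,q)$, and
\[
\FF_L=\sum_{x,y}\FF_{L^+\circ x}\;(\Gamma^{-1})_{xy}\;\FF_{y\circ L^-}.
\]
The link $L^+\circ x$ is coloured by rows only, and $y\circ L^-$ by columns only, because $V$ is both a row and a column. The number $e$ does not depend on the colours. Lemma 4 and (H1) complete the proof. \epf

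A partition $\lambda$ with $\ell$ diagonal boxes has the Frobenius coordinates $\alpha_b=\lambda_b-b$ and $\beta_b=\lambda'_b-b$, $1\le b\le\ell$, where $\lambda'$ is the transposed partition.

\stat{THEOREM}{Let $L$ be a framed link with $r$ components, and let $\ell_1,\ldots,\ell_r\ge0$. Let $\lambda^i$ run over the partitions with $\ell_i$ diagonal boxes. Then $\FF_L(\lambda^1,\ldots,\lambda^r)$ is a $q$-holonomic function of the Frobenius coordinates over $\Q(a,q)$.

In particular, on partitions with at most $\ell$ rows it is $q$-holonomic in the lengths of the rows, and likewise for columns.}

\pf For large $n$, the following identities hold in the representation ring:
\begin{equation}
V_\lambda=\det\big(V_{(\alpha_b|\beta_c)}\big)_{b,c=1}^{\ell},\qquad
V_{(\alpha|\beta)}=\sum_{j\in\Z}\sum_{u\ge0}(-1)^j\,\Lambda^{\beta+1+j}\,H^{\alpha-|j|-2u}. \label{Gia}
\end{equation}
The first is the orthogonal Giambelli formula [21]. The second follows from the formula [20]
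\[
V_\lambda=\tfrac12\det\big(\Lambda^{\lambda'_b-b+c}+\Lambda^{\lambda'_b-b-c+2}\big)_{b,c=1}^{\lambda_1}
\]
for a hook, by expansion along the first row. After the first column is halved, the minors are the symmetric powers of $V$, and the $t$th symmetric power is $\sum_{u\ge0}H^{t-2u}$.

The Reshetikhin--Turaev invariant is additive in each colour, and a product of colours amounts to taking parallel copies. Replace the $i$th component by $2\ell_i$ parallel copies, half of them coloured by columns and half by rows. Then (\ref{Gia}) expresses $\FF_L$ through the invariant of this fixed link, by a fixed number of affine substitutions and finite signed summations. Lemma 5 and (H1) prove the first assertion.

For partitions with at most $\ell$ rows, the number of diagonal boxes and the numbers $\beta_b$ take finitely many values. Each value is taken on a set given by linear inequalities in the row lengths, and there $\alpha_b=\lambda_b-b$. So the second assertion follows from the first. Columns are treated in the same way. \epf

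\stat{COROLLARY}{For every framed knot $L$ there are polynomials $A_0,\ldots,A_p$ in $\Z[a,q,M]$, with $A_p\ne0$, such that}
\[
\sum_{s=0}^pA_s(a,q,q^l)\,\FF_L\big((l+s)\big)=0\qquad{\it for\ all}\ l\ge0.
\]

This follows from the theorem and (H2). Among the recursions which hold for all large $l$, take one of least order with coprime coefficients. It is unique up to sign, since two nonproportional recursions of the same order give one of lower order. This is the $a$-deformed quantum $A$-polynomial of orthogonal type. We make no assertion about its limit $q\to1$, or about the further homological deformation considered in [5].

The bound on the diagonal cannot simply be dropped. By the hook formula [13], the invariant of the unknot has a pole of order $|\lambda|$ at $q=1$. For a nonzero polynomial $A$, the order of the zero of $A(a,q,q^l)$ at $q=1$ is bounded for large $l$. So along a holonomic sequence the order of the pole grows at most linearly. Hence the unknot coloured by the $l\times l$ squares satisfies no such recursion in $l$.

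Finally, the proofs of Lemma 5 and of the theorem apply to the HOMFLYPT polynomial, with the result of [4] in place of Lemma 4. In that case $H^l\otimes\Lambda^k$ has only the first two summands, $z_1-z_2$ is a constant multiple of $q^{2l}-q^{-2k}$, and the pairings are oriented. Formulas (\ref{Gia}) are replaced by Giambelli's formula and by $s_{(\alpha|\beta)}=\sum_{j\ge0}(-1)^je_{\beta+1+j}h_{\alpha-j}$. Thus the theorem of [4] also extends to all partitions with a bounded diagonal.

\bigskip
\noindent
{\bf References}
\medskip

{\setlength{\parindent}{0pt}

1. Garoufalidis, S. and L\^e, T. T. Q., {\it Geom. Topol.} {\bf 9}, 1253 (2005).

2. Aganagic, M. and Vafa, C., Preprint arXiv:1204.4709, 2012.

3. Fuji, H., Gukov, S., and Su{\l}kowski, P., {\it Nucl. Phys. B} {\bf 867}, 506 (2013).

4. Garoufalidis, S., Lauda, A. D., and L\^e, T. T. Q., {\it Duke Math. J.} {\bf 167}, 397 (2018).

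5. Nawata, S., Ramadevi, P., and Zodinmawia, {\it J. High Energy Phys.} {\bf 01}, 126 (2014).

6. Sartori, A. and Tubbenhauer, D., {\it Trans. Amer. Math. Soc.} {\bf 371}, 7387 (2019).

7. Gavrilik, A. M. and Klimyk, A. U., {\it Lett. Math. Phys.} {\bf 21}, 215 (1991).

8. Wenzl, H., {\it Comm. Math. Phys.} {\bf 314}, 243 (2012); Preprint arXiv:2005.11299, 2020.

9. Bodish, E., Elias, B., and Rose, D. E. V., Preprints arXiv:2407.00189, 2024, and arXiv:2607.13252, 2026.

10. Noumi, M., {\it Adv. Math.} {\bf 123}, 16 (1996).

11. Aboumrad, W., Preprint arXiv:2208.09773, 2022.

12. Kauffman, L. H., {\it Knots and Physics}, World Scientific, Singapore, 1991.

13. Wenzl, H., {\it Comm. Math. Phys.} {\bf 133}, 383 (1990).

14. Beliakova, A. and Blanchet, C., {\it Math. Ann.} {\bf 321}, 347 (2001).

15. Garoufalidis, S. and L\^e, T. T. Q., {\it Enseign. Math.} {\bf 62}, 501 (2016).

16. Koornwinder, T. H., {\it SIAM J. Math. Anal.} {\bf 24}, 795 (1993).

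17. Jimbo, M., {\it Lect. Notes Phys.} {\bf 246}, 335 (1986); Ueno, K., Takebayashi, T., and Shibukawa, Y., {\it Lett. Math. Phys.} {\bf 18}, 215 (1989).

18. Gel'fand, I. M. and Graev, M. I., {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 29}, 1329 (1965).

19. Tolstoy, V. N., {\it Lect. Notes Phys.} {\bf 370}, 118 (1990).

20. Koike, K. and Terada, I., {\it J. Algebra} {\bf 107}, 466 (1987).

21. El Samra, N. and King, R. C., {\it J. Phys. A} {\bf 12}, 2305 (1979).

}

\end{document}
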